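\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\title{$\mathcal{H}$-primes in quantum matrices by Gaussian elimination.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\hc}{\mathcal{H}}
\newcommand{\sce}{\mathcal{S}}
\newcommand{\xc}{\mathcal{X}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\fract}{\mathrm{Fract}}
\newcommand{\preuve}{\noindent\textit{Proof.} }
\newcommand{\fin}{$\blacksquare$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{nota}[theo]{Notation}

\begin{document}
\maketitle

\begin{abstract}
Launois proved that the poset of $\hc$-primes of the algebra of $m\times p$ quantum matrices is isomorphic to a poset of restricted permutations of $m+p$ letters under the Bruhat order, and that the rank of an $\hc$-prime can be read from its permutation. We give a short proof of both statements, over any field and for any $q$ that is not a root of unity. The permutation of an $\hc$-prime is found by Gaussian elimination over the division ring of fractions of the quotient. One induction on Young diagrams then shows that this gives an isomorphism of posets. The proof needs no representation theory, no quantum $SL_n$ and no enumeration.
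\end{abstract}

\section*{Introduction}

Let $A=O_q(\mathcal{M}_{m,p}(\kk))$ be the algebra of $m\times p$ quantum matrices over a field $\kk$, where $q\in\kk^*$ is not a root of unity. The torus $\hc=(\kk^*)^{m+p}$ acts on $A$ by rescaling the rows and columns of the matrix $Z$ of generators. By the work of Goodearl and Letzter \cite{gl2}, the prime spectrum of $A$ is stratified by the set $\hc$-$\spec(A)$ of $\hc$-invariant primes. Cauchon \cite{c1,c2} parametrized this set by diagrams, but his parametrization does not display the inclusions.

The inclusions were determined by Launois \cite[Theorems 5.6 and 5.11]{lau}, for $\kk=\mathbb{C}$ and $q$ transcendental, in answer to a conjecture of Goodearl and Lenagan. Put $n=m+p$ and give
$$\sce:=\{\sigma\in S_n \mid -p\le h-\sigma(h)\le m \mbox{ for all } h\}$$
the Bruhat order. His theorem is the following. \emph{There is an algorithmically constructed isomorphism of posets $\Xi:\sce\to\hc\mbox{-}\spec(A)$. When $m=p$, the ideal $\Xi(\sigma)$ has rank $t$ if and only if exactly $m-t$ integers $h>m$ satisfy $\sigma(h)\le m$.}

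Launois embeds $\hc$-$\spec(A)$ in the spectrum of $O_q(SL_n)$, where results of Hodges--Levasseur, Joseph and Brown--Goodearl apply. He then obtains surjectivity and the rank statement by comparing enumerations. Yakimov \cite{y1,y2} extended the poset isomorphism to all quantum Schubert cell algebras, over any field, starting from the theorems of Joseph and Gorelik on quantum flag varieties. Geiger and Yakimov \cite{gy} related his ideals to Cauchon's algorithm. Launois, Lenagan and Nolan \cite{lln} described the corresponding poset for the quantum grassmannian by means of positroids. So the statements below are known, and our contribution is the proof.

We define the inverse of $\Xi$ directly. Given $J\in\hc$-$\spec(A)$, let $z$ be the image of $Z$ over the division ring $\fract(A/J)$, and let $\Omega_m$ be the $m\times m$ matrix with ones on the antidiagonal. We attach to $J$ the permutation in the Bruhat decomposition of
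$$M(z)=\begin{pmatrix}\Omega_m z& I_m\\ I_p&0\end{pmatrix}.$$
The rank of $J$ is then the rank of the top left block. To see that we get an isomorphism of posets, we remove the generators of $A$ one at a time. Let $x$ be the generator being removed. On the primes that avoid $x$, Cauchon's change of variables amounts to a few row and column operations, which leave the permutation unchanged. A prime that contains $x$ contains a whole row or column of generators. The grading then shows that an inclusion in this prime can be tested without $x$, which matches the lifting property of the Bruhat order.

Several ingredients come from earlier work. The plan of adding one variable at a time, and of comparing contraction of ideals with the lifting property, is due to Nowlin \cite{now}, whose paper is the closest to this one. His extension criterion assumes that the isomorphism already constructed is compatible with the next variable. Here that compatibility is proved in a few lines, because the permutation is defined intrinsically. Over $\mathbb{C}$, the Bruhat cells of a block matrix like $M(z)$ were used by Brown, Goodearl and Yakimov \cite{bgy} to describe torus orbits of symplectic leaves. Lemma \ref{step} is a matrix form of Deodhar's recursion \cite{deo}. The algebras $A_\lambda$ are the partition subalgebras of \cite{llr}. Lemma \ref{theta} and Proposition \ref{avoid} are one step of Cauchon's algorithm \cite{c1}, and we prove them in full.

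Besides Ore localization and two textbook properties of the Bruhat order, we use only the three basic facts about $A$ included in the following conventions.

\begin{itemize}
\item $m,p\ge1$ and $n=m+p$. Intervals $[h,l]$ are intervals of integers.
\item $A$ has generators $Z_{j,\beta}$, $(j,\beta)\in[1,m]\times[1,p]$. For each $2\times2$ submatrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $Z$,
$$ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\quad ad-da=(q-q^{-1})bc.$$
It is an iterated Ore extension of $\kk$, with the generators in lexicographic order.
\item $A$ is $\mathbb{Z}^{m+p}$-graded by the degree in each row and in each column. Since $\kk$ is infinite, an ideal is $\hc$-invariant exactly when it is homogeneous.
\item Every prime ideal of $A$ is completely prime. This is \cite[Theorem 3.2]{gl1} for square matrices, of which $A$ is a quotient.
\item For a $t\times t$ submatrix $X$ of $Z$, the $q$-Laplace expansion \cite[Corollary 4.4.4]{pw} gives $XX^*=\det_q(X)I_t$, where the entries of $X^*$ are the $(t-1)\times(t-1)$ quantum minors of $X$, up to nonzero scalars. The empty minor is $1$. This fact is not needed for the poset isomorphism.
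\end{itemize}

\section{Some subsets of $S_n$.}

In this section we attach a set of permutations to each Young diagram, and describe how it changes when a box is removed.

\subsection{The Bruhat order.}

For $\sigma\in S_n$ put $r_\sigma(h,l):=|\{h'\le h\mid\sigma(h')\le l\}|$. The Bruhat order, with the identity as least element, is given by \cite[Theorem 2.1.5]{bb}:
$$\sigma\le\tau\iff r_\sigma(h,l)\ge r_\tau(h,l)\mbox{ for all }h,l.$$
Let $s$ be the transposition of $k$ and $k+1$. Then $\sigma$ and $s\sigma$ are comparable, and $s\sigma<\sigma$ if and only if $\sigma^{-1}(k+1)<\sigma^{-1}(k)$. We use the lifting property \cite[Proposition 2.2.7]{bb} in this form:
\begin{equation}\label{lift}
\mbox{if } s\tau<\tau,\mbox{ then }\quad \sigma\le\tau\iff\min(\sigma,s\sigma)\le s\tau .
\end{equation}

\subsection{The sets $\sce_\lambda$.}

A \emph{Young diagram} is a subset $\lambda$ of $[1,m]\times[1,p]$ closed under decreasing either coordinate. Let $\lambda_j$ be the length of its row $j$, and $\lambda'_\beta$ the length of its column $\beta$. Put $a_j:=m+1-j$ and $b_\beta:=m+\beta$, and define
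$$w_\lambda(a_j):=a_j+\lambda_j,\qquad w_\lambda(b_\beta):=b_\beta-\lambda'_\beta .$$
Follow the boundary of $\lambda$ from the bottom left to the top right corner of the rectangle. The vertical step in row $j$ has number $w_\lambda(a_j)$, and the horizontal step in column $\beta$ has number $w_\lambda(b_\beta)$. So $w_\lambda$ is a permutation, increasing on $[1,m]$ and on $[m+1,n]$, and $(j,\beta)\in\lambda$ if and only if $w_\lambda(b_\beta)<w_\lambda(a_j)$. Set
$$\sce_\lambda:=\{\sigma\in S_n\mid \sigma(h)\le w_\lambda(h)\mbox{ for }h\le m,\quad \sigma(h)\ge w_\lambda(h)\mbox{ for }h>m\}.$$
The empty diagram gives $\{\mathrm{id}\}$, and the full rectangle gives $\sce$.

\begin{nota}\label{nota}
For $\lambda\neq\emptyset$, let $(i,\alpha)$ be its last box in lexicographic order, and let $\mu:=\lambda\setminus\{(i,\alpha)\}$. Put $a:=a_i$, $b:=b_\alpha$ and $k:=m-i+\alpha$, and let $s$ be the transposition of $k$ and $k+1$. Thus
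$$w_\mu(a)=k,\qquad w_\mu(b)=k+1,\qquad w_\lambda=sw_\mu .$$
This notation is kept throughout the paper.
\end{nota}

\begin{lem}\label{perm}
\begin{enumerate}
\item If $\sigma\le\tau$ and $\tau\in\sce_\lambda$, then $\sigma\in\sce_\lambda$.
\item We have $\sce_\mu\subseteq\sce_\lambda$. The map $u\mapsto su$ is a bijection from
$$\mathcal{T}:=\{u\in\sce_\mu\mid u(a)=k\mbox{ or }u(b)=k+1\}$$
onto $\sce_\lambda\setminus\sce_\mu$, and $u<su$ for all $u\in\mathcal{T}$.
\end{enumerate}
\end{lem}

\preuve 1. Write $w=w_\lambda$. Since $w$ increases on $[1,m]$ and on $[m+1,n]$, the conditions defining $\sce_\lambda$ are equivalent to
$$r_\sigma(h,w(h))=h\quad(h\le m),\qquad r_\sigma(h-1,w(h)-1)=w(h)-1\quad(h>m).$$
Each of these says that a value of $r_\sigma$ is as large as possible, so it passes to smaller permutations.

2. The definitions of $\sce_\mu$ and $\sce_\lambda$ differ only in that the first forbids $\sigma(a)=k+1$ and $\sigma(b)=k$. No inequality defining $\sce_\lambda$ separates the values $k$ and $k+1$, so $s\sce_\lambda=\sce_\lambda$. Hence $s\mathcal{T}\subseteq\sce_\lambda\setminus\sce_\mu$. Conversely, if $v\in\sce_\lambda\setminus\sce_\mu$, then $sv(a)=k$ or $sv(b)=k+1$. Either equality excludes both forbidden values, so $sv\in\mathcal{T}$. Finally, $su<u$ is impossible for $u\in\mathcal{T}$, by part 1 for $\mu$. \fin

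\section{The permutation of a matrix over a division ring.}

This section is linear algebra over an arbitrary division ring $D$. Rows take scalars on the left and columns take scalars on the right. The rank of a matrix does not change when $D$ is enlarged.

\subsection{The matrices $M_\lambda(z)$.}

Let $M\in GL_n(D)$, and let $r_M(h,l)$ be the rank of its top left $h\times l$ submatrix. These ranks are preserved by the following \emph{admissible operations}: rescaling a row or a column, adding a multiple of a row to a later row, and adding a multiple of a column to a later column. Gaussian elimination by such operations reduces $M$ to a permutation matrix, say with ones in the positions $(h,\sigma(h))$. Then $r_M=r_\sigma$, so $\sigma$ is unique. We denote it by $\pi(M)$.

A \emph{$\lambda$-matrix} is an $m\times p$ matrix $z$ whose entries outside $\lambda$ are zero. For such a matrix, set
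$$M_\lambda(z):=\begin{pmatrix}I_m&\Omega_mz\\0&I_p\end{pmatrix}W_\lambda ,$$
where $W_\lambda$ has ones in the positions $(h,w_\lambda(h))$. Thus $M_\lambda(z)$ has a \emph{pivot} $1$ in each position $(h,w_\lambda(h))$, the entry $z_{j,\beta}$ in position $(a_j,w_\lambda(b_\beta))$, and zeros elsewhere. All entries to the right of a pivot or below a pivot are zero. For the full rectangle we recover $M(z)$.

\begin{lem}\label{zero}
Let $z$ be a $\lambda$-matrix and $u=\pi(M_\lambda(z))$. Row $j$ of $z$ is zero if and only if $u(a_j)=w_\lambda(a_j)$. Column $\beta$ of $z$ is zero if and only if $u(b_\beta)=w_\lambda(b_\beta)$.
\end{lem}

\preuve Put $h=a_j$ and $l=w_\lambda(h)$. The rows of $M_\lambda(z)$ before row $h$ have their pivots before column $l$. So $r_u(h-1,l-1)=r_u(h-1,l)=h-1$ and $r_u(h,l)=h$. Therefore $u(h)=l$ if and only if $r_u(h,l-1)=h-1$. This means that row $h$, with its pivot replaced by $0$, is a combination of the earlier rows. In the pivot columns of the earlier rows, row $h$ vanishes while those rows form an invertible matrix. So such a combination must be trivial, and it exists exactly when row $j$ of $z$ is zero.

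For $h=b_\beta$ and $l=w_\lambda(h)$, the columns before column $l$ have their pivots before row $h$. The same argument applies with rows and columns exchanged. \fin

\subsection{Effect of removing a box.}

\begin{lem}\label{step}
Let $z$ be a $\mu$-matrix, and let $\widehat z$ be the $\lambda$-matrix obtained by putting $x\in D$ in the box $(i,\alpha)$. Set $u=\pi(M_\mu(z))$ and $v=\pi(M_\lambda(\widehat z))$.
\begin{enumerate}
\item We have $v\in\{u,su\}$. If $su<u$, then $v=su$.
\item If $x=0$, and row $i$ or column $\alpha$ of $z$ is zero, then $v=su$.
\item If $x\ne0$, then $v=\pi(M_\mu(z'))$, where $z'_{j,\beta}:=z_{j,\beta}-z_{j,\alpha}x^{-1}z_{i,\beta}$.
\end{enumerate}
\end{lem}

In part 3 the correction term vanishes unless $j<i$ and $\beta<\alpha$, so $z'$ is a $\mu$-matrix.\medskip

\preuve Let $C_1,\dots,C_n$ be the columns of $M_\mu(z)$. The only nonzero entry of $C_k$ is the pivot in row $a$. Hence $M_\lambda(\widehat z)$ is obtained from $M_\mu(z)$ by the substitution
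$$(C_k,\ C_{k+1})\longmapsto(C_{k+1}+C_kx,\ C_k).$$

1. For $l\neq k$, the first $l$ columns of the two matrices have the same span, so $u^{-1}([1,l])=v^{-1}([1,l])$. Thus $v\in\{u,su\}$. Suppose that $su<u$, so that $h:=u^{-1}(k+1)<u^{-1}(k)$. Cut all columns down to their first $h$ entries. Then $C_k$ lies in the span of $C_1,\dots,C_{k-1}$, and $C_{k+1}$ does not. So $C_{k+1}+C_kx$ does not either. Hence $v^{-1}(k)\le h$, and $v\ne u$.

2. Apply Lemma \ref{zero} to $z$ and to $\widehat z$. Either $u(a)=k$ and $v(a)=k+1$, or $u(b)=k+1$ and $v(b)=k$. In both cases $v\neq u$.

3. Admissible column operations turn $(C_{k+1}+C_kx,\ C_k)$ into $(C_k+C_{k+1}x^{-1},\ C_{k+1})$. The result is $M_\mu(z)$ with extra entries in column $k$, namely $z_{j,\alpha}x^{-1}$ in row $a_j$ for $j<i$, and $x^{-1}$ in row $b$. All of them lie below the pivot in row $a$, and we clear them by subtracting multiples of row $a$. This replaces each $z_{j,\beta}$ by $z'_{j,\beta}$. It also creates entries in row $b$, in the columns $w_\mu(b_\beta)$ with $\beta<\alpha$. We clear these using the earlier rows $b_\beta$, which contain only their pivots. The resulting matrix is $M_\mu(z')$. \fin

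\section{Effect of removing a generator on $\hc$-primes.}

Let $A_\lambda$ be the subalgebra of $A$ generated by the $Z_{j,\beta}$ with $(j,\beta)\in\lambda$. The relations between these generators involve no others, so $A_\lambda$ is an iterated Ore extension, and a Noetherian domain. Let $\xc_\lambda$ be the set of its homogeneous completely prime ideals, ordered by inclusion. For the full rectangle this is $\hc$-$\spec(A)$. The aim of this section is to compare $\xc_\lambda$ with $\xc_\mu$.

\begin{nota}
We put $x:=Z_{i,\alpha}$ and
$$\xc^0_\lambda:=\{Q\in\xc_\lambda\mid x\in Q\},\qquad \xc^*_\lambda:=\{Q\in\xc_\lambda\mid x\notin Q\}.$$
For $Q\in\xc_\lambda$ we put $Q_\mu:=Q\cap A_\mu\in\xc_\mu$. For a degree $d\in\mathbb{Z}^{m+p}$, let $\nu(d)$ be the sum of its components for row $i$ and column $\alpha$. We write $\nu(f)$ for $\nu(\deg f)$, so that $\nu(x)=2$.
\end{nota}

We have $A_\lambda=\bigoplus_{e\ge0}A_\mu x^e$. For homogeneous $f\in A_\mu$, the defining relations give
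\begin{equation}\label{ore}
xf=q^{-\nu(f)}fx+\delta(f),\qquad\mbox{with }\delta(f)\in A_\mu .
\end{equation}
In particular,
\begin{equation}\label{cross}
xZ_{j,\beta}=Z_{j,\beta}x-(q-q^{-1})Z_{j,\alpha}Z_{i,\beta}\qquad(j<i,\ \beta<\alpha),
\end{equation}
and $\delta$ vanishes on the other generators of $A_\mu$.

\subsection{The primes that contain $x$.}

We say that an ideal of $A_\lambda$ or $A_\mu$ \emph{contains a row} if it contains all generators of that algebra in the row, and similarly for a column.

\begin{prop}\label{contain}
\begin{enumerate}
\item Let $Q\in\xc_\lambda$ and $Q'\in\xc_\lambda^0$. Then $Q\subseteq Q'$ if and only if $Q_\mu\subseteq Q'_\mu$.
\item The map $Q\mapsto Q_\mu$ is a bijection from $\xc^0_\lambda$ onto the set of those $P\in\xc_\mu$ that contain row $i$ or column $\alpha$.
\end{enumerate}
\end{prop}

\preuve By (\ref{cross}), an ideal $Q'\in\xc_\lambda^0$ contains $Z_{j,\alpha}Z_{i,\beta}$ for all $j<i$ and $\beta<\alpha$. Being completely prime, it contains row $i$ or column $\alpha$.

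1. Suppose that $Q_\mu\subseteq Q'_\mu$ and that $Q'$ contains row $i$; the case of column $\alpha$ is identical. Let $f\in Q$ be homogeneous. If $f$ has positive degree in row $i$, then $f\in Q'$. Otherwise $f$ does not involve $x$, so $f\in Q_\mu\subseteq Q'$. Hence $Q\subseteq Q'$. The converse is clear.

2. The map takes values in the stated set, and it is injective by part 1. Let $P\in\xc_\mu$ contain row $i$, say. Projection onto the part of degree $0$ in row $i$ is a graded algebra homomorphism $\rho:A_\lambda\to A_\mu$. Then $\rho^{-1}(P)\in\xc_\lambda^0$. Since $f-\rho(f)\in P$ for all $f\in A_\mu$, this ideal meets $A_\mu$ in $P$. \fin

\subsection{The primes that do not contain $x$.}

Inside $\fract(A_\lambda)$, put $L:=\bigoplus_{e\in\mathbb{Z}}A_\mu x^e$ and $L_{\le e}:=\bigoplus_{e'\le e}A_\mu x^{e'}$. We grade $L$ by $\deg(fx^e)=\deg f+e\deg x$. Cauchon's change of variables comes from diagonalizing conjugation by $x$.

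\begin{lem}\label{theta}
The space $L$ is a graded algebra, and so is the localization $A_\lambda[x^{-1}]$. There is a graded algebra homomorphism $\theta:A_\mu\to L$ with the following properties.
\begin{enumerate}
\item For homogeneous $f$, we have $\theta(f)\in f+L_{\le-1}$ and $x\theta(f)=q^{-\nu(f)}\theta(f)x$.
\item $L=\bigoplus_e\theta(A_\mu)x^e$, and each homogeneous ideal $I$ of $L$ equals $\bigoplus_e\theta(P)x^e$ with $P=\theta^{-1}(I)$.
\item $\theta(Z_{j,\beta})=Z_{j,\beta}-Z_{j,\alpha}x^{-1}Z_{i,\beta}$ if $j<i$ and $\beta<\alpha$, and $\theta$ fixes the other generators.
\end{enumerate}
\end{lem}

\preuve Each homogeneous component $L^d$ is finite dimensional. Indeed, in an ordered monomial of degree $d$, every generator other than $x$ lies in a row or a column that avoids $x$. So its exponent is bounded, and these exponents determine that of $x$.

Let $\gamma$ be the map $g\mapsto xgx^{-1}$. By (\ref{ore}), for $fx^e\in L^d$ we have
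$$\gamma(fx^e)=q^{2e-\nu(d)}fx^e+\delta(f)x^{e-1}.$$
So $\gamma$ preserves $L^d$ and its filtration by the $L^d\cap L_{\le e}$. It acts on the successive quotients by the scalars $q^{2e-\nu(d)}$, which are nonzero and pairwise distinct. Thus $\gamma^{-1}$ also preserves $L^d$ and its filtration. The identity $fx^e\cdot gx^{e'}=f\gamma^e(g)x^{e+e'}$ now shows that $L$ is a graded algebra, with $L_{\le e}L_{\le e'}\subseteq L_{\le e+e'}$.

Let $f\in A_\mu$ have degree $d$. Since $\gamma-q^{-\nu(d)}$ is invertible on $L^d\cap L_{\le-1}$, there is a unique element $\theta(f)\in f+(L^d\cap L_{\le-1})$ on which $\gamma$ acts by $q^{-\nu(d)}$. This defines a linear map $\theta$ satisfying property 1. Uniqueness gives $\theta(1)=1$ and $\theta(fg)=\theta(f)\theta(g)$.

By triangularity, $L^d$ is the direct sum of the spaces $L^d\cap\theta(A_\mu)x^e$, and $\gamma$ acts on them by the distinct scalars $q^{2e-\nu(d)}$. If $I$ is a homogeneous ideal, then $I\cap L^d$ is stable under $\gamma$, so it is the sum of its intersections with these eigenspaces. As $x$ is a unit, property 2 follows.

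Finally, let $j<i$ and $\beta<\alpha$, and put $y=Z_{j,\alpha}x^{-1}Z_{i,\beta}\in L_{\le-1}$. Then $\gamma(y)=q^{-2}y$, and (\ref{cross}) gives $\gamma(Z_{j,\beta})=Z_{j,\beta}-(1-q^{-2})y$. So $\gamma$ fixes $Z_{j,\beta}-y$, which is therefore $\theta(Z_{j,\beta})$. The other generators are already eigenvectors of $\gamma$. \fin

\begin{prop}\label{avoid}
The map $\varphi:Q\mapsto\theta^{-1}(QL)$ is an isomorphism of posets from $\xc^*_\lambda$ onto $\xc_\mu$, with inverse $P\mapsto\theta(P)L\cap A_\lambda$. For $Q\in\xc_\lambda^*$, we have $Q_\mu\subseteq\varphi(Q)$, and $\theta$ induces an embedding of $A_\mu/\varphi(Q)$ in $\fract(A_\lambda/Q)$.
\end{prop}

\preuve By Ore localization \cite[Chapter 10]{gw}, extension and contraction identify the poset $\xc_\lambda^*$ with the poset of homogeneous completely prime ideals of $L$, and $L/QL\subseteq\fract(A_\lambda/Q)$. By Lemma \ref{theta}, the homogeneous ideals of $L$ are exactly the ideals $\theta(P)L=\bigoplus_e\theta(P)x^e$, with $P$ a homogeneous ideal of $A_\mu$. The quotient $L/\theta(P)L$ is a skew Laurent extension of $A_\mu/P$, so it is a domain if and only if $A_\mu/P$ is. This gives the isomorphism and the embedding.

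If $0\ne f\in Q_\mu$, write $f=\sum_e\theta(f_e)x^e$ with all $f_e\in\varphi(Q)$. Comparing the terms of highest degree in $x$ gives $f=f_0\in\varphi(Q)$. \fin

\section{An isomorphism of posets between $\hc$-$\spec(A)$ and $\sce$.}

We now combine the three preceding sections to prove the main theorem, and then read off the rank.

\subsection{The isomorphism.}

For $Q\in\xc_\lambda$, let $z_Q$ be the $\lambda$-matrix formed by the images of the generators of $A_\lambda$ in $\fract(A_\lambda/Q)$. Define
$$\pi_\lambda(Q):=\pi(M_\lambda(z_Q)).$$

\begin{theo}\label{all}
For every Young diagram $\lambda$, the map $\pi_\lambda$ is an isomorphism of posets from $\xc_\lambda$ onto $\sce_\lambda$.
\end{theo}

\preuve We use induction on the number of boxes. For $\lambda=\emptyset$ we have $\xc_\lambda=\{0\}$ and $\pi_\lambda(0)=\mathrm{id}$. Let $\lambda\ne\emptyset$ and assume the result for $\mu$.

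For $Q\in\xc_\lambda$, we apply Lemma \ref{step} with $\widehat z=z_Q$. In its notation, $z$ is the matrix of $Q_\mu$, so
$$u=\pi_\mu(Q_\mu),\qquad v=\pi_\lambda(Q).$$
If $x\notin Q$, then $z'$ is the matrix of $\varphi(Q)$, by Lemma \ref{theta}(3) and Proposition \ref{avoid}.

\medskip\noindent$\bullet$ \emph{Bijectivity.} On $\xc_\lambda^*$, Lemma \ref{step}(3) gives $\pi_\lambda=\pi_\mu\circ\varphi$. So $\pi_\lambda$ restricts to an isomorphism of posets from $\xc^*_\lambda$ onto $\sce_\mu$.

As $Q$ runs through $\xc_\lambda^0$, the permutation $u$ runs bijectively through $\mathcal{T}$, by Proposition \ref{contain}(2), Lemma \ref{zero} and the induction hypothesis. Moreover $v=su$, by Lemma \ref{step}(2). By Lemma \ref{perm}(2), $\pi_\lambda$ maps $\xc_\lambda^0$ bijectively onto $\sce_\lambda\setminus\sce_\mu$, and $u<su$ for these $Q$.

\medskip\noindent$\bullet$ \emph{Contraction.} We claim that every $Q\in\xc_\lambda$ satisfies
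\begin{equation}\label{min}
\pi_\mu(Q_\mu)=\min\bigl(\pi_\lambda(Q),\,s\pi_\lambda(Q)\bigr).
\end{equation}
Since $v\in\{u,su\}$, it suffices to show that $u<su$. We have just seen this for $Q\in\xc_\lambda^0$. If $Q\in\xc_\lambda^*$, then $Q_\mu\subseteq\varphi(Q)$, so $u\le\pi_\mu(\varphi(Q))=v$. If we had $su<u$, Lemma \ref{step}(1) would give $v<u$, a contradiction.

\medskip\noindent$\bullet$ \emph{Order.} Let $Q,Q'\in\xc_\lambda$, and put $\sigma=\pi_\lambda(Q)$ and $\tau=\pi_\lambda(Q')$. We must show that $Q\subseteq Q'$ if and only if $\sigma\le\tau$. This is already known when both ideals lie in $\xc_\lambda^*$. If $Q\in\xc_\lambda^0$ and $Q'\in\xc_\lambda^*$, then $Q\not\subseteq Q'$, and $\sigma\not\le\tau$ by Lemma \ref{perm}(1) for $\mu$. In the remaining case $Q'\in\xc_\lambda^0$, so that $s\tau<\tau$. Then
$$Q\subseteq Q'\iff Q_\mu\subseteq Q'_\mu\iff\min(\sigma,s\sigma)\le s\tau\iff\sigma\le\tau .$$
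The first equivalence is Proposition \ref{contain}(1), the second is the induction hypothesis together with (\ref{min}), and the third is (\ref{lift}). \fin

Write $\Xi_\lambda:=\pi_\lambda^{-1}$. Taking the full rectangle, we obtain the main theorem. The recursion in it is read from the first step of the proof above.

\begin{theo}\label{main}
The map $J\mapsto\pi(M(z_J))$ is an isomorphism of posets from $\hc$-$\spec(A)$ onto $\sce$. Its inverse $\Xi$ is constructed in $mp$ steps, starting from $\Xi_\emptyset(\mathrm{id})=0$, by the rule
$$\Xi_\lambda(\sigma)=\begin{cases}\theta(\Xi_\mu(\sigma))L\cap A_\lambda&\mbox{if }\sigma\in\sce_\mu,\\ \Xi_\mu(s\sigma)+A_\lambda x&\mbox{if }\sigma\in\sce_\lambda\setminus\sce_\mu.\end{cases}$$
\end{theo}

\subsection{The $\hc$-primes of rank $t$.}

An $\hc$-prime has \emph{rank $t$} when the largest quantum minors outside it have size $t$.

\begin{lem}\label{det}
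Let $J$ be a completely prime ideal of $A$. A square submatrix $X$ of $Z$ is invertible over $\fract(A/J)$ if and only if $\det_q(X)\notin J$.
\end{lem}

\preuve Work over $\fract(A/J)$, where $XX^*=\det_q(X)I_t$. If $\det_q(X)\ne0$, then $X$ is invertible. For the converse, use induction on the size $t$, the case $t=0$ being trivial. An invertible $X$ has an invertible submatrix of size $t-1$. So $X^*\ne0$ by induction, and hence $XX^*\neq0$. \fin

\begin{theo}\label{rank}
For $\sigma\in\sce$, the rank of $\Xi(\sigma)$ is $|\{h\le m\mid\sigma(h)\le p\}|$. In particular, when $m=p$, the ideal $\Xi(\sigma)$ has rank $t$ if and only if exactly $m-t$ integers $h>m$ satisfy $\sigma(h)\le m$.
\end{theo}

\preuve Let $J=\Xi(\sigma)$. The rank of a matrix over a division ring is the largest size of an invertible submatrix. By Lemma \ref{det}, the rank of $J$ is therefore the rank of $z_J$. The top left $m\times p$ block of $M(z_J)$ is $\Omega_mz_J$, so this rank is $r_\sigma(m,p)$. When $m=p$, the number of $h>m$ with $\sigma(h)\le m$ is $m-r_\sigma(m,m)$. \fin

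\subsection{Comparison with the bijection of Launois.}

The proof is now complete, and nothing above depends on this paragraph. We only check that $\Xi$ is the same map as the one in \cite{lau}, which requires recalling how that map is defined.

Let $\kk=\mathbb{C}$ with $q$ transcendental, let $J\in\hc$-$\spec(A)$, and put $z=z_J$. In \cite{lau}, $J$ is sent to an ideal $I_{w_0,w}$ of $O_q(SL_n)$, and then to the permutation $w_0w$, where $w_0(h)=n+1-h$. The construction has the following two features. We write $\Gamma$ for a lower triangular matrix with all entries on and below the diagonal equal to $1$.

\begin{itemize}
\item The quantum minors in $I_{w_0,w}$ are those that vanish on a certain $n\times n$ quantum matrix $Y$ over a division ring containing $A/J$. To obtain $Y$, start from a matrix $V$ whose top right $m\times p$ block is $z$ and whose other entries are nonzero, and undo the deleting-derivations algorithm of \cite[Section 3.1]{lau} as follows. For $\beta=m,\dots,1$, multiply the block in rows $[1,m]$ and columns $[\beta+1,n]$ on the left by $\Lambda_\beta=\Delta\Gamma\Delta^{-1}$, where $\Delta=\mathrm{diag}(V_{1,\beta},\dots,V_{m,\beta})$. Then, for $h=m+1,\dots,n$, multiply the first $h-1$ rows on the right by $\Lambda'_h=\Delta^{-1}\Gamma\Delta$, where $\Delta=\mathrm{diag}(V_{h,1},\dots,V_{h,n})$.
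\item For $l\geq 2$, consider the quantum minors on the columns $[l,n]$. By definition, $I_{w_0,w}$ contains those whose row set is not componentwise at least $w([l,n])$. It does not contain the one with row set $w([l,n])$ \cite[Theorem 2.2.3]{hl}.
\end{itemize}

\begin{prop}
We have $\pi(M(z))=w_0w$.
\end{prop}

\preuve Let $B_-$ and $B_+$ be the groups of invertible lower and upper triangular matrices. Write $\dot y$ for the matrix with ones in the positions $(y(l),l)$.

The column $(V_{h,\beta})_{h\le m}$ is a nonzero multiple of the first column of $\Lambda_\beta$. For $h>m$, row $h$ of $V$ is a nonzero multiple of the last row of $\Lambda'_h$. The inverses of all the $\Lambda_\beta$ and $\Lambda'_h$ are lower bidiagonal, with no zero on either diagonal. It follows that
$$Y=\begin{pmatrix}\Lambda_1\cdots\Lambda_m&0\\0&I_p\end{pmatrix}\begin{pmatrix}F&z\\0&G\end{pmatrix}\Lambda'_{m+1}\cdots\Lambda'_n ,$$
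where column $\beta$ of $F$ has its last nonzero entry in row $m+1-\beta$, and row $j$ of $G$ has its first nonzero entry in column $p+1-j$. Hence $Y\in B_-NB_-$, with $N=\left(\begin{smallmatrix}\Omega_m&z\\0&\Omega_p\end{smallmatrix}\right)$.

By Lemma \ref{det} applied to $Y$, the set $w([l,n])$ is the least set of rows that gives an invertible submatrix in the columns $[l,n]$. So the top right submatrices of $Y$ and $\dot w$ have the same ranks, and $N\in B_-\dot wB_-$. With $\sigma=w_0w$, we get $\Omega_nN\in B_+\dot\sigma B_-$, and so
$$(\Omega_nN)^{-1}=\begin{pmatrix}-\Omega_mz&I_m\\I_p&0\end{pmatrix}\in B_-\dot\sigma^{-1}B_+ .$$
This matrix is $M(z)$ up to the signs of some rows and columns, and $\dot\sigma^{-1}$ has its ones in the positions $(h,\sigma(h))$. \fin

\begin{thebibliography}{99}

\bibitem{bb} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Math. 231, Springer, 2005.

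\bibitem{bgy} K. A. Brown, K. R. Goodearl and M. Yakimov, \emph{Poisson structures on affine spaces and flag varieties. I. Matrix affine Poisson space}, Adv. Math. 206 (2006), 567--629.

\bibitem{c1} G. Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra 260 (2003), 476--518.

\bibitem{c2} G. Cauchon, \emph{Spectre premier de $O_q(M_n(k))$: image canonique et s\'eparation normale}, J. Algebra 260 (2003), 519--569.

\bibitem{deo} V. V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985), 499--511.

\bibitem{gy} J. Geiger and M. Yakimov, \emph{Quantum Schubert cells via representation theory and ring theory}, arXiv:1203.3780.

\bibitem{gl1} K. R. Goodearl and E. S. Letzter, \emph{Prime factor algebras of the coordinate ring of quantum matrices}, Proc. Amer. Math. Soc. 121 (1994), 1017--1025.

\bibitem{gl2} K. R. Goodearl and E. S. Letzter, \emph{The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. 352 (2000), 1381--1403.

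\bibitem{gw} K. R. Goodearl and R. B. Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem{hl} T. J. Hodges and T. Levasseur, \emph{Primitive ideals of $\mathbb{C}_q[SL(3)]$}, Comm. Math. Phys. 156 (1993), 581--605.

\bibitem{lau} S. Launois, \emph{Combinatorics of $\hc$-primes in quantum matrices}, J. Algebra 309 (2007), 139--167. Numbering as in arXiv:math/0501010.

\bibitem{lln} S. Launois, T. H. Lenagan and B. M. Nolan, \emph{Total positivity is a quantum phenomenon: the grassmannian case}, arXiv:1906.06199.

\bibitem{llr} S. Launois, T. H. Lenagan and L. Rigal, \emph{Prime ideals in the quantum grassmannian}, arXiv:0708.0744.

\bibitem{now} C. Nowlin, \emph{Poset structure of torus-invariant prime spectra of CGL extensions}, arXiv:1203.2684.

\bibitem{pw} B. Parshall and J.-P. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. 89 (1991), no. 439.

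\bibitem{y1} M. Yakimov, \emph{Invariant prime ideals in quantizations of nilpotent Lie algebras}, Proc. London Math. Soc. 101 (2010), 454--476.

\bibitem{y2} M. Yakimov, \emph{On the spectra of quantum groups}, Mem. Amer. Math. Soc. 229 (2014), no. 1078.

\end{thebibliography}

\end{document}
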